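\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par}

\begin{document}

\title{Third Order Asymptotic Development for the Cahn--Hilliard Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Cahn--Hilliard functional with prescribed mass, on a smooth bounded domain of any dimension $n\ge2$, is expanded by $\Gamma$-convergence beyond the second order. For smooth potentials with nondegenerate wells the third order term is found for almost every mass. It contains a bending energy of Helfrich type and a line energy on the wall, and it gives a selection criterion among isoperimetric regions. For even potentials that behave like $|s-1|^{1+q}$ near $s=1$, with $0<q<1$, the leading correction to the perimeter is found for every mass. This settles, for smooth domains, a conjecture of Leoni and Murray: the scale $\e^{1/q}$ that they proposed is correct when $q\ge1/2$, and has to be replaced by $\e^2$ when $q<1/2$. The limit interface may be singular and need not be strictly stable.
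\end{abstract}

\section{Introduction}

This paper is concerned with the terms that follow the second one in the asymptotic development of the Cahn--Hilliard functional
\begin{equation}\label{CH}
\mathcal W_\e(u):=\int_\Omega\big(W(u)+\e^2|\nabla u|^2\big)\,dx\,.
\end{equation}
The set $\Omega\subset\R^n$, $n\ge2$, is bounded, open and connected, with $C^\infty$ boundary. The potential $W:\R\to[0,+\infty)$ is of class $C^1$, vanishes exactly at $\pm1$, and satisfies $\liminf_{|s|\to\infty}W(s)/|s|>0$. We assume one of the following conditions:
\begin{itemize}
\item[(S)] $W$ is of class $C^\infty$ and $W''(\pm1)>0$;
\item[(Q)] $W$ is even, of class $C^2$ away from $\pm1$, and $W''(s)/|s-1|^{q-1}\to\ell$ as $s\to1$, for some $0<q<1$ and $0<\ell<+\infty$.
\end{itemize}
The admissible functions satisfy
\begin{equation}\label{mass}
u\in H^1(\Omega)\,,\qquad\int_\Omega u\,dx=m\,,
\end{equation}
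where $-|\Omega|<m<|\Omega|$, and $\mathcal W_\e:=+\infty$ on the rest of $L^1(\Omega)$.

Following Anzellotti and Baldo \cite{AB}, put $\mathcal W^{(0)}_\e:=\mathcal W_\e$ and
\[
\mathcal W^{(i)}_\e:=\frac{\mathcal W_\e^{(i-1)}-\inf\mathcal W^{(i-1)}}{\e}\,,
\]
where $\mathcal W^{(i)}$, the \emph{term of order $i$}, is the $\Gamma$-limit of $\mathcal W_\e^{(i)}$ in $L^1(\Omega)$, if it exists. One has $\inf\mathcal W^{(0)}=0$, so the first order term is the $\Gamma$-limit of
\[
\mathcal F_\e:=\mathcal W_\e/\e\,.
\]
By \cite{MM,Mod,St} it is finite only on the functions $u_E:=1-2\chi_E$ with $|E|=v:=(|\Omega|-m)/2$, where it equals $c_WP(E)$. Here $P$ is the perimeter relative to $\Omega$ and $c_W:=2\int_{-1}^1\sqrt W\,ds$. Its minimizers correspond to the \emph{isoperimetric regions} of volume $v$, that is, to the solutions of
\[
I(v):=\min\{P(E):\ E\subset\Omega,\ |E|=v\}\,.
\]
For such a set $E$ we write $M$ for the regular part of the interface, $\partial M:=M\cap\partial\Omega$, $\nu$ for the outer unit normal, $A$ for the second fundamental form, and $H:=\operatorname{div}_M\nu$ for the mean curvature, which is constant. We denote by $\II$ the second fundamental form of $\partial\Omega$, with the sign that makes it nonnegative for convex domains.

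For a double-well potential and $n\ge2$, the second order term was first computed by Dal Maso, Fonseca and Leoni \cite{DFL}. They considered even subquadratic potentials, with a Dirichlet condition and an anisotropic gradient term, and found that it vanishes. Leoni and Murray \cite{LM1,LM2} then determined $\mathcal W^{(2)}$ for \eqref{CH}--\eqref{mass} when $n\le7$. These results leave two questions open.

The first concerns smooth potentials. The term $\mathcal W^{(2)}(u_E)$ depends on $E$ only through $H$, and for almost every mass $H=I'(v)$ for all minimizers. One therefore needs $\mathcal W^{(3)}$ to see the shape of the interface. The second concerns (Q), where $\mathcal W^{(2)}(u_E)=0$. In \cite[Section 1]{LM1} it is conjectured that a nonzero limit is obtained from
\begin{equation}\label{conj}
\frac{\mathcal F_\e-c_WI(v)}{\e^{1/q}}\,,
\end{equation}
and the identification of this limit is left open.

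Our goal is to answer both questions. The answers involve the quantity
\begin{equation}\label{B}
B(E):=\int_M|A|^2\,d\mathcal H^{n-1}+\int_{\partial M}\II(\nu,\nu)\,d\mathcal H^{n-2}\,,
\end{equation}
which is finite in every dimension, and some constants that depend only on $W$. On $(-1,1)$ consider the probability measure $d\mu_0:=2c_W^{-1}\sqrt W\,ds$ and the functions $T(s):=\int_0^sW^{-1/2}\,dt$ and $\Theta(s):=1-2\mu_0((s,1))$. We set
\[
\overline T:=\int T\,d\mu_0\,,\qquad k_W:=\frac{c_W}2\int(T-\overline T)^2\,d\mu_0\,,\qquad t_W:=\int_{-1}^1(T-\overline T)\,ds\,.
\]

Under (S) we assume that $v$ is \emph{regular} in the sense of Lemma \ref{l:regular}, which is true for almost every $m$. We define $\omega_\e:=\e^2$ and
\[
\mathcal M_\e(E):=c_WI(v)+\e\,\mathcal M^{(2)}+\e^2\mathcal M^{(3)}(E)\,,
\]
where
\begin{align}
\mathcal M^{(2)}&:=\alpha_0HI(v)-\big(\alpha_-v+\alpha_+(|\Omega|-v)\big)H^2\,,\nonumber\\
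\mathcal M^{(3)}(E)&:=-k_WB(E)+\gamma_0H^2I(v)-\big(\gamma_-v+\gamma_+(|\Omega|-v)\big)H^3+\frac{c_W}2x_0^2I''(v)\,,\label{M3}\\
x_0&:=-\frac{t_W}2I(v)-\frac{c_WH}4\Big(\frac v{W''(-1)}+\frac{|\Omega|-v}{W''(1)}\Big)\,.\label{x0}
\end{align}
The numbers $\alpha_0,\alpha_\pm,\gamma_0,\gamma_\pm$ depend only on $W$ and are defined in \eqref{Taylor}.

Under (Q) the mass is arbitrary. We define $\omega_\e:=\e^{\min\{2,1/q\}}$ and
\[
\mathcal M_\e(E):=c_WI(v)+\e^{1/q}\mathcal V(E)+\e^2\mathcal B(E)\,,
\]
where
\begin{gather}
\mathcal V(E):=-\alpha_W|\Omega|\,|H|^{1+1/q}\,,\qquad\mathcal B(E):=-k_WB(E)-\beta_WH^2I(v)\,,\label{VB}\\
\alpha_W:=\frac q{1+q}\Big(\frac q\ell\Big)^{1/q}\Big(\frac{c_W}2\Big)^{1+1/q},\qquad
\beta_W:=\int_{-1}^1\Big(\frac{c_WT(\Theta-s)}{2W^{1/2}}+\frac{c_W^2(\Theta-s)^2}{16\,W^{3/2}}\Big)ds\,.\nonumber
\end{gather}

In both cases we prove that every isoperimetric region $E$ of volume $v$ has the following properties:
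\begin{itemize}
\item[(a)] ($\Gamma$-liminf inequality, Theorem \ref{t:inf}) if $u_\e$ satisfies \eqref{mass} and $u_\e\to u_E$ in $L^1(\Omega)$, then $\mathcal F_\e(u_\e)\ge\mathcal M_\e(E)-o(\omega_\e)$;
\item[(b)] ($\Gamma$-limsup inequality, Theorem \ref{t:sup}) there is such a family for which $\mathcal F_\e(u_\e)\le\mathcal M_\e(E)+o(\omega_\e)$.
\end{itemize}
At all other points of $L^1(\Omega)$ the $\Gamma$-limits below are $+\infty$, by the first order result.

Under (S), properties (a) and (b) say that the development of order three exists and that
\[
\mathcal W^{(2)}(u_E)=\mathcal M^{(2)}\,,\qquad\mathcal W^{(3)}(u_E)=\mathcal M^{(3)}(E)\,.
\]
Only the first term in \eqref{M3} varies with $E$. Hence \emph{every limit of minimizers of $\mathcal W_\e$ maximizes $B$ among the isoperimetric regions of volume $v$}. For $W(s)=\frac12(1-s^2)^2$ we recover the value $\mathcal W^{(2)}(u_E)=-|\Omega|H^2/9$ of \cite{LM1}, and we obtain
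\begin{equation}\label{quartic}
\mathcal W^{(3)}(u_E)=\sqrt2\,\Big(-\frac{\pi^2-6}9B(E)-\frac{H^2I(v)}3-\frac{mH^3}{54}+\frac{|\Omega|^2H^2I''(v)}{108}\Big)\,.
\end{equation}

Under (Q), properties (a) and (b) give
\begin{equation}\label{answer}
\Big(\Gamma\text{-}\lim_{\e\to0+}\frac{\mathcal F_\e-c_WI(v)}{\e^{\min\{2,1/q\}}}\Big)(u_E)=
\begin{cases}
\mathcal V(E)&\text{if }1/2<q<1\,,\\
\mathcal V(E)+\mathcal B(E)&\text{if }q=1/2\,,\\
\mathcal B(E)&\text{if }0<q<1/2\,.
\end{cases}
\end{equation}
So the scale in \eqref{conj} is the right one for $q\ge1/2$. For $q<1/2$ it is not: the $\Gamma$-limit of \eqref{conj} is infinite wherever $\mathcal B(E)\ne0$. For example, if $\Omega$ is the unit ball and $m=0$, half balls are isoperimetric \cite{BS}, they have $H=0$ and $B(E)=\mathcal H^{n-2}(S^{n-2})$, and the limit is $-\infty$.

Since families of bounded energy are precompact in $L^1(\Omega)$ (see \cite{FT}), in both cases we also get
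\[
\min\mathcal F_\e=\inf_E\mathcal M_\e(E)+o(\omega_\e)\,,
\]
where $E$ ranges over the isoperimetric regions of volume $v$.

The starting point of the proof is the idea of \cite{DFL}. There the isoperimetric inequality is applied to all level sets at once, by symmetrization, and one is left with a weighted problem in one variable, which is governed by a Lagrange multiplier and by the shift of the transition layer. In \cite{LM1} this is carried over to general domains by means of the function $I$. Comparing each level set separately with $I$ ignores the fact that neighboring level sets are almost parallel, and this information enters $\mathcal F_\e$ precisely at order $\e^2$. Our main new tool is an isoperimetric inequality for the whole family of level sets, \eqref{key}, in which the missing term $B(E)$ appears.

Several other ingredients are borrowed. We treat the one-dimensional problem by completing the square, as in \cite{MM}, but around a travelling wave \cite{FM}. We regularize level sets by penalization, as in \cite{CL,AFM}. The upper bound adapts the inequality of Heintze and Karcher \cite{HK} and Gromov's observation that nearest points of an isoperimetric boundary are regular \cite{Gro}.

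To our knowledge, no term beyond the second had been identified for \eqref{CH}--\eqref{mass} when $n\ge2$. Second order results with Dirichlet data are in \cite{ABO,FKL,CS}, and the case $n=1$, where the corrections are exponentially small, is treated in \cite{CGS,BNN}. Formal curvature expansions for spheres and cylinders are known in the physics literature \cite{BB,BG}. When $n=3$ the integrals over $M$ in \eqref{M3} add up to the Helfrich energy $\int_M((\gamma_0-k_W)H^2+2k_WK)$, with $K$ the Gauss curvature, and for even $W$ the coefficient $2k_W$ is the Gaussian rigidity predicted there.

A few words on the hypotheses are in order. We do not assume that $E$ is smooth, isolated or strictly stable, and under (S) the potential need not be even. Formula \eqref{M3} contains $I''(v)$, so it requires some restriction on the mass, and we make no claim about $\mathcal W^{(3)}$ for the exceptional masses. Finally, \cite{LM1} allows boundaries of class $C^{2,\alpha}$, while we have not tried to lower the regularity of $\partial\Omega$.

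\section{Preliminaries}

The letter $C$ denotes positive constants independent of $\e$, of the parameter $\kappa$ below, and of the level $s$. Convergence of sets means $L^1$ convergence of their characteristic functions. We omit the Hausdorff measures from surface integrals.

For small $\kappa\in\R$ let $W_\kappa(s):=W(s)-\kappa s$. Since $W$ is uniformly convex near $\pm1$, the function $W_\kappa$ has a unique minimum point $a_\kappa$ in $(-\infty,0]$ and a unique minimum point $b_\kappa$ in $[0,+\infty)$, both continuous in $\kappa$. We put
\[
W^*_-(\kappa):=\kappa-W_\kappa(a_\kappa)\,,\qquad W_+^*(\kappa):=-\kappa-W_\kappa(b_\kappa)\,.
\]
Under (S) these four functions are smooth, $W^*_\pm(\kappa)=O(\kappa^2)$, and
\begin{equation}\label{wellsS}
a_\kappa=-1+\frac\kappa{W''(-1)}+O(\kappa^2)\,,\qquad b_\kappa=1+\frac\kappa{W''(1)}+O(\kappa^2)\,.
\end{equation}
Under (Q) we have
\begin{equation}\label{wellsQ}
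|a_\kappa+1|+|b_\kappa-1|\le C|\kappa|^{1/q}\,,\qquad W^*_\pm(\kappa)=\frac{q+o(1)}{1+q}\Big(\frac q\ell\Big)^{1/q}|\kappa|^{1+1/q}\,.
\end{equation}
Let $\widetilde W_\kappa:=W_\kappa-W_\kappa(a_\kappa)$ on $(-\infty,0)$ and $\widetilde W_\kappa:=W_\kappa-W_\kappa(b_\kappa)$ on $[0,+\infty)$, and let $d_\kappa(s):=\dist(s,\{a_\kappa,b_\kappa\})$. Uniform convexity and the growth of $W$ give
\begin{equation}\label{coercive}
\widetilde W_\kappa\ge C^{-1}\min\{d_\kappa,d_\kappa^2\}\,.
\end{equation}

The next lemma provides the transition profiles. The solution of $U'=p_\kappa(U)$ satisfies $2U''+2c_\kappa U'=W_\kappa'(U)$, which is the Euler--Lagrange equation of the one-dimensional problem with weight $e^{c_\kappa t}$ and multiplier $\kappa$.

\begin{lemma}\label{l:profile}
For small $\kappa$ there are $c_\kappa\in\R$ and a continuous function $p_\kappa:\R\to[0,+\infty)$, positive exactly on $(a_\kappa,b_\kappa)$, such that
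\begin{equation}\label{wave}
W_\kappa(s)=W_\kappa(b_\kappa)+p_\kappa(s)^2-2c_\kappa\int_s^{b_\kappa}p_\kappa\,dt\qquad\text{for }a_\kappa\le s\le b_\kappa\,.
\end{equation}
Setting $\sigma_\kappa:=2\int p_\kappa\,ds$, the following properties hold.
\begin{itemize}
\item[(i)] The map $\kappa\mapsto p_\kappa$ is continuous in the uniform norm, $p_0=\sqrt W$ on $[-1,1]$, and $c_\kappa\sigma_\kappa=W_\kappa(b_\kappa)-W_\kappa(a_\kappa)$. In particular $c_\kappa$ is continuous and $c_\kappa=-2\kappa/c_W+o(\kappa)$.
\item[(ii)] On $(a_\kappa,b_\kappa)$ we have $C^{-1}d_\kappa^2\le p_\kappa^2\le Cd_\kappa$. Moreover $\int_s^{b_\kappa}p_\kappa\le Cp_\kappa(s)^2$ if $0\le s\le b_\kappa$, and $\int_{a_\kappa}^sp_\kappa\le Cp_\kappa(s)^2$ if $a_\kappa\le s\le0$.
\item[(iii)] Under {\rm(S)}, $c_\kappa$ and $\sigma_\kappa$ are smooth functions of $\kappa$.
\item[(iv)] Under {\rm(Q)}, $\sigma_\kappa=c_W-\beta_Wc_\kappa^2+o(\kappa^2)$.
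\end{itemize}
\end{lemma}

\begin{proof}
We drop the index from $a_\kappa$, $b_\kappa$ and $\widetilde W_\kappa$. On $[0,b]$ the function $\widetilde W$ is decreasing in a fixed neighborhood of $1$ and bounded away from zero elsewhere. By \eqref{coercive},
\begin{equation}\label{hardy}
\int_s^b\widetilde W^{1/2}\,dt\le C(b-s)\widetilde W(s)^{1/2}\le C\widetilde W(s)\qquad\text{for }0\le s\le b\,,
\end{equation}
and similarly on $[a,0)$. Consider the Borel functions $y$ on $(a,b)$ with $\frac12\widetilde W\le y\le2\widetilde W$, with the distance $\sup|y_1-y_2|/\widetilde W$. Put $c[y]:=(W_\kappa(b)-W_\kappa(a))/(2\int_a^b\sqrt y)$ and send $y$ to the function equal to
\[
\widetilde W(s)+2c[y]\int_s^b\sqrt y\,dt\quad\text{for }s\ge0\,,\qquad\widetilde W(s)-2c[y]\int_a^s\sqrt y\,dt\quad\text{for }s<0\,.
\]
Since $W_\kappa(b)-W_\kappa(a)=-2\kappa+O(\kappa^2)$, by \eqref{hardy} this map preserves the set and has Lipschitz constant at most $C|\kappa|$. Let $y$ be its fixed point. Then $p_\kappa:=\sqrt y$, extended by zero, and $c_\kappa:=c[y]$ satisfy \eqref{wave}. By \eqref{wave} the functions $p_\kappa^2$ are equi-Lipschitz, so their continuity in $\kappa$ follows from compactness and the uniqueness of the fixed point. Together with \eqref{coercive} and \eqref{hardy}, this proves (i) and (ii).

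Under (S) we can write $\widetilde W(bt)=(1-t)^2f(\kappa,t)$ for $0\le t\le1$, with $f$ smooth and positive. The operator $g\mapsto(1-t)^{-2}\int_t^1(1-t')g(t')\,dt'$ is bounded on $C([0,1])$. The same holds on $[a,0]$. Hence, in terms of the rescaled unknown $y/\widetilde W$, the contraction is a smooth map of $\kappa$ and of a pair of continuous functions on fixed intervals. The implicit function theorem gives (iii).

Assume (Q). Let $\delta:=|\kappa|^{1/q}$ and $\Theta_\kappa(s):=1-4\sigma_\kappa^{-1}\int_s^{\infty}p_\kappa$. By \eqref{wave} and \eqref{wellsQ},
\begin{equation}\label{p2}
p_\kappa^2=W+\kappa(\Theta_\kappa-s)+O(|\kappa|\delta)\qquad\text{on }(a,b)\,.
\end{equation}
Let $J:=\{|s|<1-C\delta\}$, with $C$ so large that $J\subset(a,b)$. The integral of $p_\kappa+p_0$ outside $J$ is $O(\delta^{(3+q)/2})$, which is $o(\kappa^2)$ because $q<1$. On $J$ we have $|\Theta_\kappa-s|\le Cd_0$, and $p_0$ is comparable to $d_0^{(1+q)/2}$. Thus \eqref{p2} gives $|p_\kappa-p_0|\le C|\kappa|d_0^{(1-q)/2}$ on $J$, and
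\[
\frac{p_\kappa-p_0}\kappa\to\dot p:=\frac{\Theta-s}{2p_0}\,\chi_{(-1,1)}\qquad\text{in }L^1(\R)\text{ and pointwise in }(-1,1)\,.
\]
Since $\dot p$ is odd, $\sigma_\kappa=c_W+o(\kappa)$, and $(\Theta_\kappa-\Theta)/\kappa\to\dot\Theta:=4c_W^{-1}\int_{-1}^s\dot p$ uniformly. On $J$ we rewrite \eqref{p2} as
\[
2(p_\kappa-p_0)=\frac{\kappa(\Theta-s)+\kappa(\Theta_\kappa-\Theta)-(p_\kappa-p_0)^2+O(|\kappa|\delta)}{p_0}\,.
\]
The first term is odd, $\delta=o(\kappa)$, and $1/p_0$ is integrable. By dominated convergence and an integration by parts,
\[
\frac{\sigma_\kappa-c_W}{\kappa^2}\to\int_{-1}^1\frac{\dot\Theta-\dot p^2}{p_0}\,ds=-\int_{-1}^1\Big(\frac4{c_W}T\dot p+\frac{\dot p^2}{p_0}\Big)ds=-\frac{4\beta_W}{c_W^2}\,.
\]
This is (iv).
\end{proof}

\medskip
We set $d\mu_\kappa:=2\sigma_\kappa^{-1}p_\kappa\,ds$ and $T_\kappa(s):=\int_0^sdt/p_\kappa$ for $a_\kappa<s<b_\kappa$. As $\kappa\to0$ the densities of the probability measures $\mu_\kappa$ converge uniformly, and $T_\kappa\to T$ in $(-1,1)$. By (ii),
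\begin{equation}\label{log}
|T_\kappa|\le C(1+|\log d_\kappa|)\,,
\end{equation}
so every power of $T_\kappa$ is equi-integrable.

Under (S) we may use $c_\kappa$ as a parameter in place of $\kappa$. The constants in \eqref{M3} are defined by
\begin{equation}\label{Taylor}
\sigma_\kappa=c_W+\alpha_0c_\kappa+\gamma_0c_\kappa^2+O(c_\kappa^3)\,,\qquad W^*_\pm(\kappa)=\alpha_\pm c_\kappa^2+\gamma_\pm c_\kappa^3+O(c_\kappa^4)\,.
\end{equation}
If $W=\frac12(1-s^2)^2$, then $p_\kappa=(s-a_\kappa)(b_\kappa-s)/\sqrt2$, $\kappa=W'(\sqrt2c_\kappa/3)$ and $\sigma_\kappa=\frac{4\sqrt2}3(1-c_\kappa^2/6)^{3/2}$. Hence $\alpha_0=t_W=0$, $\gamma_0=-\sqrt2/3$, $\alpha_\pm=1/9$ and $\gamma_\pm=\pm\sqrt2/54$. Since $k_W=\sqrt2(\pi^2-6)/9$, we obtain \eqref{quartic}.

The one-dimensional part of the energy is
\[
\mathcal G_\e(\kappa):=\sigma_\kappa I(v)-\frac{vW_-^*(\kappa)+(|\Omega|-v)W^*_+(\kappa)}\e\,.
\]
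Under (S), if $c_\kappa=\e H$, then
\begin{equation}\label{GS}
\mathcal G_\e(\kappa)=\mathcal M_\e(E)+\e^2\Big(k_WB(E)-\frac{c_W}2x_0^2I''(v)\Big)+O(\e^3)\,.
\end{equation}
Under (Q), if $\kappa=-\e c_Wh/2$, then, uniformly for bounded $h$,
\begin{equation}\label{GQ}
\mathcal G_\e(\kappa)=c_WI(v)-\e^{1/q}\alpha_W|\Omega||h|^{1+1/q}-\e^2\beta_Wh^2I(v)+o(\omega_\e)\,.
\end{equation}

\begin{lemma}\label{l:identity}
Let $u$ satisfy \eqref{mass} and let $\kappa$ be small. Put $E_s:=\{u<s\}$, $V(s):=|E_s|$ and $\overline V:=\int V\,d\mu_\kappa$. Then
\begin{equation}\label{identity}
\mathcal F_\e(u)=\mathcal G_\e(\kappa)+\sigma_\kappa\Big(\int P(E_s)\,d\mu_\kappa+D-I(v)-\frac{c_\kappa}\e(\overline V-v)\Big)\,,
\end{equation}
where
\[
D:=\frac1{\e\sigma_\kappa}\int_\Omega\big(\e|\nabla u|-p_\kappa(u)\big)^2dx+\frac1{\e\sigma_\kappa}\int_{\{u\notin(a_\kappa,b_\kappa)\}}\widetilde W_\kappa(u)\,dx\ge0\,.
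\]
\end{lemma}

\begin{proof}
Outside $(a_\kappa,b_\kappa)$, formula \eqref{wave} remains true if $\widetilde W_\kappa(s)$ is added to its right-hand side. We insert it in $W(u)=W_\kappa(u)+\kappa u$ and complete the square. By the coarea formula and Fubini's theorem,
\[
\mathcal F_\e(u)=\frac{\kappa m+|\Omega|W_\kappa(b_\kappa)}\e+\sigma_\kappa\Big(\int P(E_s)\,d\mu_\kappa+D-\frac{c_\kappa}\e\overline V\Big)\,.
\]
It remains to use $m=|\Omega|-2v$ and $c_\kappa\sigma_\kappa=W_\kappa(b_\kappa)-W_\kappa(a_\kappa)$.
\end{proof}

\medskip
We turn to the geometry. The \emph{interface} of a set $F\subset\Omega$ is the closure of $\Omega\cap\partial^*F$. One of its points is \emph{regular} if near it the interface is a smooth hypersurface, which in the case of a point of $\partial\Omega$ has its boundary on $\partial\Omega$ and is orthogonal to $\partial\Omega$. We call $F$ a \emph{$\Lambda$-minimizer} if $P(F)\le P(G)+\Lambda|F\triangle G|$ for all $G\subset\Omega$. We use the following known results.
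\begin{itemize}
\item[(P1)] The points of the interface of an isoperimetric region that are not regular form a compact set of Hausdorff dimension at most $n-8$, empty if $n\le7$. The regular part has constant mean curvature \cite{GMT,Gru}.
\item[(P2)] The interface of a $\Lambda$-minimizer has area at most $Cr^{n-1}$ in balls of radius $r$. For fixed $\Lambda$, a sequence of $\Lambda$-minimizers has a subsequence that converges to a $\Lambda$-minimizer, with convergence of the perimeter measures and Hausdorff convergence of the interfaces. In a fixed neighborhood of a regular point of the limit, the interfaces are eventually $C^1$ graphs and converge in $C^1$, up to $\partial\Omega$. If they have constant mean curvature, they are regular there and converge smoothly. The same holds locally for dilations by factors that tend to infinity, in which case the limit minimizes the relative perimeter in $\R^n$ or in a half-space. These are the compactness and $\e$-regularity theorems of \cite[Part III]{Mag} and, at the boundary, of \cite[Sections 2 and 3]{DM}, combined with Schauder estimates.
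\item[(P3)] If an isoperimetric region $E$ is deformed by diffeomorphisms of $\overline\Omega$ that fix a neighborhood of the singular set, with initial normal velocity $\varphi$, then the second derivative of $P-H|\cdot|$ is $Q(\varphi,\varphi)$, where
\[
Q(\varphi_1,\varphi_2):=\int_M\big(\nabla\varphi_1\cdot\nabla\varphi_2-|A|^2\varphi_1\varphi_2\big)-\int_{\partial M}\II(\nu,\nu)\varphi_1\varphi_2\,.
\]
Moreover $Q(\varphi,\varphi)\ge0$ if $\varphi\in C_c^\infty(M)$ and $\int_M\varphi=0$ \cite{RV,SZ1}.
\end{itemize}
Since $M$ contains $\partial M$, a function with compact support in $M$ need not vanish on $\partial M$.

\emph{From now on $E$ is a fixed isoperimetric region of volume $v$, and $P_0:=P(E)=I(v)$.} The second part of the next lemma is a form of the differentiability of the local isoperimetric function in \cite{LM2}.

\begin{lemma}\label{l:first}
If $G$ is an isoperimetric region with mean curvature $H_G$, and $|G|$ and $v'$ are close to $v$, then
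\begin{equation}\label{semiconcave}
I(v')\le I(|G|)+H_G(v'-|G|)+C(v'-|G|)^2\,,
\end{equation}
and $G$ is a $\Lambda_0$-minimizer, with $\Lambda_0$ independent of $G$. Moreover, for every $\theta>0$,
\begin{equation}\label{first}
P(F)\ge I(v')+H(|F|-v')-\theta\big||F|-v'\big|
\end{equation}
whenever $|F\triangle E|$ and $|v'-v|$ are small enough.
\end{lemma}

\begin{proof}
Choose $Y\in C_c^\infty(\Omega;\R^n)$ with $\int_E\operatorname{div}Y=1$. If $F$ is close to $E$ and $P(F)\le2P_0$, the flow of $Y$ carries $F$ to a set of any volume $v'$ close to $v$. Taylor's formula gives
\begin{equation}\label{flow}
I(v')\le P(F)+h(F)(v'-|F|)+C(v'-|F|)^2\,,\qquad h(F):=\frac{\int_{\partial^*F}\operatorname{div}_{\partial^*F}Y}{\int_F\operatorname{div}Y}\,.
\end{equation}
Taking $F=E$ we see that $I$ is upper semicontinuous, and it is lower semicontinuous by compactness. For an isoperimetric region $h(G)=H_G$. By compactness, finitely many fields $Y$ serve for all isoperimetric regions with volume close to $v$, and \eqref{semiconcave} follows. Thus $I$ is locally semiconcave, hence locally Lipschitz. As $I\ge0$, we get $P(F)\ge I(|F|)\ge P(G)-\Lambda_0|F\triangle G|$ for every $F$.

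If \eqref{first} failed along sequences $F_k\to E$ and $v_k'\to v$, we would have $P(F_k)\to P_0$. Then $h(F_k)\to H$ by Reshetnyak's continuity theorem, in contradiction with \eqref{flow}.
\end{proof}

\begin{lemma}\label{l:regular}
Almost every $v\in(0,|\Omega|)$ is \emph{regular}, in the following sense: $I$ has a second order Taylor expansion at $v$, and for every isoperimetric region $E$ of volume $v$ there are isoperimetric regions $G^x$ such that $G^x\to E$ and $|G^x|=v+x+o(x)$ as $x\to0$. At a regular volume $H=I'(v)$.
\end{lemma}

\begin{proof}
A semiconcave function has a second order expansion almost everywhere. Fix a countable family of closed balls of $L^1(\Omega)$ whose interiors form a base of the topology. For each ball $O$ in the family, the volumes of the isoperimetric regions $G$ with $\chi_G\in O$ form a relatively closed subset $S_O$ of $(0,|\Omega|)$. We discard the points of $S_O$ at which $S_O$ does not have density one. If $v$ has not been discarded and $\chi_E\in O$, then $\dist(v+x,S_O)=o(x)$. Letting $O$ shrink to $\chi_E$, a diagonal argument produces $G^x$. The last assertion follows from \eqref{semiconcave} with $G=E$.
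\end{proof}

\medskip
Finally we check that $B(E)$ is finite. By (P1) and the area bound in (P2), the usual covering argument (see \cite{SZ2}) gives functions $\eta_j\in C_c^\infty(\R^n;[0,1])$, equal to $1$ near the singular set of $E$ and with supports that shrink to it, such that
\begin{equation}\label{cutoff}
\int_M\big(\eta_j+|\nabla\eta_j|^2\big)\to0\,.
\end{equation}
If there are no singular points we take $\eta_j=0$. Let $N$ be a smooth extension of the outer unit normal of $\Omega$. On $\partial M$ it is the outer conormal of $M$. Applying the divergence theorem on $M$ to $(1-\eta_j)fN$ and letting $j\to\infty$, we get
\begin{equation}\label{trace}
\int_{\partial M}f\le C(1+|H|)\int_M(f+|\nabla f|)\qquad\text{for }0\le f\in C^\infty(\R^n)\,,
\end{equation}
where $C$ depends only on $\Omega$. In particular $\mathcal H^{n-2}(\partial M)<+\infty$. Now fix $\varphi_0\in C_c^\infty(M)$ with integral one and use $1-\eta_j-\varphi_0\int_M(1-\eta_j)$ in the stability inequality of (P3). Fatou's lemma gives $\int_M|A|^2<+\infty$.

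\section{The Liminf Inequality}

\begin{theorem}\label{t:inf}
Assume either {\rm(Q)}, or {\rm(S)} with $v$ regular. Let $E$ be an isoperimetric region of volume $v$, and let $u_\e$ satisfy \eqref{mass} and converge to $u_E$ in $L^1(\Omega)$. Then
\[
\liminf_{\e\to0+}\frac{\mathcal F_\e(u_\e)-\mathcal M_\e(E)}{\omega_\e}\ge0\,.
\]
\end{theorem}

\begin{proof}
The plan is as follows. By \eqref{identity} we have to estimate the mean perimeter of the level sets $E_s$. We first show that, in a weak sense, they are displaced from one another by $\e T(s)$ in the normal direction. Next we replace them by sets that are $C^1$ graphs over a large part of $M$. There we move each graph to the mean of all the graphs, and we adjust it so that all the new sets have the same volume. The isoperimetric inequality is applied to the new sets. In the resulting change of perimeter the first order terms have mean zero, and the second order terms produce $B(E)$. We never estimate the distance from the mean graph to $M$, which is why strict stability is not needed. The multiplier $\kappa$ is chosen at the end.

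We work along a sequence $\e\to0+$ and write $u$ for $u_\e$. By the first order result we may assume that $\mathcal F_\e(u)\to c_WP_0$. In Steps 1--6, $\kappa=\kappa_\e$ is any sequence with $\kappa=O(\e)$. We use the notation of Lemma \ref{l:identity} and drop the index $\kappa$ from $a$, $b$, $p$ and $\mu$.

\step{1}{For every $s\in(-1,1)$ and $f\in C(\overline\Omega)$,
\begin{equation}\label{weak}
\frac1\e\int_\Omega f\,(\chi_{E_s}-\chi_{E_0})\,dx\to T(s)\int_Mf\,.
\end{equation}}

For $|s|<1$ we have $E_s\to E$, so $\overline V\to v$ and $\liminf P(E_s)\ge P_0$. Since $\mathcal G_\e(\kappa)\to c_WP_0$, identity \eqref{identity} gives $\int P(E_s)\,d\mu+D\to P_0$. It follows that
\begin{equation}\label{zero}
D\to0\qquad\text{and}\qquad\int|P(E_s)-P_0|\,d\mu\to0\,.
\end{equation}
Let $0<s<1$; the case $s<0$ is analogous. On $E_s\setminus E_0$ both $p(u)$ and $W(u)$ are bounded away from zero, so this set has measure $O(\e)$. By H\"older's inequality and the coarea formula,
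\[
\frac1\e\int_{E_s\setminus E_0}f\,dx=\int_{E_s\setminus E_0}f\frac{|\nabla u|}{p(u)}\,dx+O(\sqrt D)=\int_0^s\Big(\int_{\Omega\cap\partial^*E_t}f\Big)\frac{dt}{p(t)}+o(1)\,.
\]
The inner integral tends to $\int_Mf$ whenever $P(E_t)\to P_0$. By \eqref{zero} it converges in $L^1(0,s)$, and \eqref{weak} follows.

\step{2}{Let $X:=D+\int(P(E_s)-2P_0)^+d\mu$. There is a function $e:(a,b)\to[0,|\Omega|]$ such that
\begin{equation}\label{tail}
|V(s)-V(0)|\le4P_0\e|T_\kappa(s)|+e(s)\,,\qquad\int e\,d\mu\le C\e X\,.
\end{equation}}

Let $0<s<b$. We integrate over $E_s\setminus E_0$ the inequality $1\le2y+(1-y)^2$, with $y=\e|\nabla u|/p(u)$. By the coarea formula, the first inequality in \eqref{tail} holds with
\[
e(s)=2\e\int_0^s\frac{(P(E_t)-2P_0)^+}{p(t)}\,dt+\int_{E_s\setminus E_0}\frac{(\e|\nabla u|-p(u))^2}{p(u)^2}\,dx\,.
\]
By Lemma \ref{l:profile}(ii), $\mu((t,b))\le Cp(t)^2$ for $t\ge0$, so Fubini's theorem gives $\int_0^be\,d\mu\le C\e X$. We argue in the same way for $s<0$, and then truncate $e$ at $|\Omega|$. Note that $X\to0$ by \eqref{zero}.

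\step{3}{We replace most of the level sets by $\Lambda$-minimizers.}

Let $S:=\{s\in(a,b):|V(s)-V(0)|\le\sqrt\e\}$. By \eqref{weak}, the interval $S$ eventually contains any given compact subset of $(-1,1)$. Outside $S$, either $e\ge\sqrt\e/2$ or $8P_0|T_\kappa|\ge\e^{-1/2}$. Hence, by \eqref{tail} and \eqref{log},
\begin{equation}\label{bad}
\mu(S^c)\le C\sqrt\e\,X+C\e^3\,.
\end{equation}
Let $\mu'$ be the restriction of $\mu$ to $S$, divided by $\mu(S)$. Since the level sets are nested, $E_s\to E$ uniformly for $s\in S$.

Let $\Lambda:=\max\{\Lambda_0+1,8(|H|+1)\}$. For $s\in S$ let $F_s$ be a minimizer of
\[
F\mapsto P(F)+\Lambda|F\triangle E_s|\,.
\]
The set of minimizers is compact in $L^1(\Omega)$ and depends upper semicontinuously on $\chi_{E_s}$, so $F_s$ can be chosen Borel in $s$. Each $F_s$ is a $\Lambda$-minimizer. Comparing with $E$, which is a $\Lambda_0$-minimizer, we find
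\[
P(F_s)\le P_0+\Lambda|E_s\triangle E|\,,\qquad|F_s\triangle E_s|\le2\Lambda|E_s\triangle E|\,.
\]
Thus $F_s\to E$ uniformly for $s\in S$, and $P(F_s)\le2P_0$ for small $\e$. Comparing with $E_s$ we find $P(E_s)-P(F_s)\ge\Lambda|F_s\triangle E_s|$. Therefore
\[
Z:=D+\int_S\big(P(E_s)-P(F_s)\big)\,d\mu+\int_{S^c}P(E_s)\,d\mu
\]
satisfies
\begin{equation}\label{Z}
Z\ge X\,,\qquad\int|F_s\triangle E_s|\,d\mu'\le\frac{2Z}\Lambda\,.
\end{equation}
Setting $V':=\int|F_s|\,d\mu'$, we also have
\begin{gather}
\int P(E_s)\,d\mu+D\ge Z+\int P(F_s)\,d\mu'-2P_0\,\mu(S^c)\,,\label{chain}\\
|V'-\overline V|\le|\Omega|\,\mu(S^c)+2Z/\Lambda\,.\label{Vprime}
\end{gather}

\step{4}{We deform the sets $F_s$ into sets $G_s$ that all have volume $V'$.}

Fix $j$, to be chosen in Step 6; from here on constants may depend on $j$. On $M$ define
\[
\zeta:=1-\eta_j\,,\qquad\psi:=\zeta^{2n+2}\,,\qquad\xi:=\frac{P_0\,\psi}{\int_M\psi}\,,\qquad Q_j:=Q(1,\xi)-\frac12Q(\xi,\xi)\,.
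\]
Let $M'$ be an open and relatively compact subset of $M$ that contains the support of $\zeta$. Take a smooth vector field that is tangent to $\partial\Omega$ and equals $\nu$ near the closure of $M'$ in $M$. After a reparametrization of each flow line, its flow gives coordinates $(z,r)\in M'\times(-r_0,r_0)$ on a relatively open subset of $\overline\Omega$, in which Lebesgue measure is $d\mathcal H^{n-1}(z)\,dr$ and $E=\{r<0\}$. On $\{r=0\}$ we have $\partial_r=\nu$.

The area of a graph $r=g(z)$ is $\int_{M'}L(z,g,\nabla g)$, where $L$ is smooth and $L(z,0,\cdot)=\sqrt{1+|\cdot|^2}$. The enclosed volume is an affine function of $g$. So, by (P3), the Hessian of the area at $g=0$ is $Q$. In particular, if one of $\varphi_1$, $\varphi_2$ has compact support in $M'$,
\begin{equation}\label{Qform}
Q(\varphi_1,\varphi_2)=\int_{M'}\big(\nabla\varphi_1\cdot\nabla\varphi_2+\mathbf b\cdot\nabla(\varphi_1\varphi_2)+\mathbf c\,\varphi_1\varphi_2\big)\,,
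\end{equation}
with bounded coefficients $\mathbf b$ and $\mathbf c$.

By (P2), for small $\e$ we have $F_s=\{r<g_s(z)\}$ in these coordinates, and $g_s\to0$ in $C^1(M')$ uniformly for $s\in S$. Define
\[
\bar g:=\int g_s\,d\mu'\,,\qquad w_s:=g_s-\bar g\,,\qquad y_s:=|F_s|-V'\,,\qquad\varphi_s:=\psi\,(w_s+\lambda_s)\,,
\]
where the constant $\lambda_s$ is determined by $\int_M\varphi_s=y_s$. Then $|\lambda_s|\le C(\|w_s\|_1+|y_s|)$, all norms being taken on $M'$. Since $w_s$ and $y_s$ have mean zero with respect to $\mu'$, so do $\lambda_s$ and $\varphi_s$.

Let $G_s$ be obtained from $F_s$ by replacing $g_s$ with $g_s-\varphi_s$. Then $|G_s|=V'$, and $G_s\to E$ uniformly for $s\in S$. Let $L'$ be the gradient of $L$ in its last two arguments, and put
\[
\mathcal R_s:=P(F_s)-P(G_s)-\int_{M'}L'(z,\bar g,\nabla\bar g)\cdot(\varphi_s,\nabla\varphi_s)\,.
\]
The last term has mean zero, so
\begin{equation}\label{mean}
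\int P(F_s)\,d\mu'=\int P(G_s)\,d\mu'+\int\mathcal R_s\,d\mu'\,.
\end{equation}

\step{5}{For small $\e$ and all $s\in S$,
\begin{equation}\label{R1}
\mathcal R_s\ge\tfrac14\|\zeta^{n+1}\nabla w_s\|_2^2-C\big(\|w_s\|_1+|y_s|\big)^2\,.
\end{equation}
Suppose in addition that, for a fixed $s$ and some $\tau\in\R$, the functions $w_s/\e$ are bounded in $L^1(M')$ and converge to $\tau$ when tested against $C_c(M')$, and that $y_s/\e\to\tau P_0$. Then
\begin{equation}\label{R2}
\liminf_{\e\to0+}\mathcal R_s/\e^2\ge\tau^2Q_j\,.
\end{equation}}

We omit the index $s$. By Taylor's formula, $\mathcal R$ differs from $Q(w,\varphi)-\frac12Q(\varphi,\varphi)$ by at most
\[
o(1)\int_{M'}\big(|w|+|\nabla w|+|\varphi|+|\nabla\varphi|\big)\big(|\varphi|+|\nabla\varphi|\big)\,,
\]
where $o(1)$ is uniform in $s$. Since $|\nabla\psi|\le C\zeta^{2n+1}$, this gives
\begin{equation}\label{RTaylor}
\mathcal R=Q(w,\varphi)-\tfrac12Q(\varphi,\varphi)+o(1)\big(\|\zeta^{n+1}\nabla w\|_2^2+\|\zeta^nw\|_2^2+\lambda^2\big)\,.
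\end{equation}
For every Lipschitz function $f$, \eqref{Qform} and the inequality $\psi-\psi^2/2\ge\psi/2$ give
\begin{equation}\label{garding}
Q(f,\psi f)-\tfrac12Q(\psi f,\psi f)\ge\tfrac12\|\zeta^{n+1}\nabla f\|_2^2-C\|\zeta^nf\|_2\big(\|\zeta^{n+1}\nabla f\|_2+\|\zeta^nf\|_2\big)\,.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{holder}
\|\zeta^nf\|_2\le\|\zeta^{n+1}f\|_{2n/(n-1)}^{n/(n+1)}\,\|f\|_1^{1/(n+1)}\,.
\end{equation}
The exponent $2n/(n-1)$ is subcritical for $H^1$ in dimension $n-1$. The inequalities of Sobolev and Young then yield $\|\zeta^nf\|_2\le\delta\|\zeta^{n+1}\nabla f\|_2+C_\delta\|f\|_1$ for every $\delta>0$. The terms of \eqref{RTaylor} that contain $\lambda$ are bounded by $C|\lambda|(\|\zeta^{n+1}\nabla w\|_2+\|\zeta^nw\|_2+|\lambda|)$. Taking $f=w$ we obtain \eqref{R1}.

To prove \eqref{R2} we may pass to a subsequence along which $\mathcal R/\e^2$ is bounded above. Let $f:=w/\e-\tau$. By \eqref{R1}, $\zeta^{n+1}\nabla f$ and $\zeta^nf$ are bounded in $L^2$. Hence $\zeta^{n+1}f\to0$ weakly in $H^1$ and strongly in $L^{2n/(n-1)}$. By \eqref{holder}, $\zeta^nf\to0$ strongly in $L^2$, and so $\zeta^{n+1}\nabla f\to0$ weakly in $L^2$. Since $\int_M\varphi=y$ and $\int_M\xi=P_0$, we have
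\[
w/\e=\tau+f\,,\qquad\varphi/\e=(\tau+o(1))\,\xi+\psi f\,.
\]
We substitute these expressions in \eqref{RTaylor} and divide by $\e^2$. The terms without $f$ converge to $\tau^2Q_j$. The terms linear in $f$ tend to zero, because $|\xi|+|\nabla\xi|\le C\zeta^{2n+1}$. The quadratic terms have nonnegative lower limit by \eqref{garding}. This proves \eqref{R2}.

\step{6}{For every $\theta\in(0,1)$ and every sequence $v_\e\to v$ we have, for small $\e$,
\begin{equation}\label{key}
\begin{split}
\int P(E_s)\,d\mu+D\ge{}&I(v_\e)+H(\overline V-v_\e)-\theta|\overline V-v_\e|\\
&+\frac X4-\Big(\frac{k_W}{c_W}B(E)+\theta\Big)\e^2\,.
\end{split}
\end{equation}}

By \eqref{cutoff} and dominated convergence, $Q_j\to-B(E)/2$. We fix $j$ such that $2k_Wc_W^{-1}Q_j\ge-k_Wc_W^{-1}B(E)-\theta/2$, and we claim that
\begin{equation}\label{claim}
\liminf_{\e\to0+}\frac1{\e^2}\Big(\frac Z4+\int\mathcal R_s\,d\mu'\Big)\ge\frac{2k_W}{c_W}Q_j\,.
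\end{equation}
Let $\delta_s:=\min\{e(s),\sqrt\e\}+|F_s\triangle E_s|$. By \eqref{tail},
\begin{equation}\label{dom}
|F_s\triangle E_0|\le4P_0\e|T_\kappa(s)|+\delta_s\qquad\text{for }s\in S\,.
\end{equation}
We know that $\delta_s\to0$ uniformly on $S$, and $\int\delta_s\,d\mu'\le CZ$ by \eqref{tail} and \eqref{Z}. Hence $\int\delta_s^2\,d\mu'=o(1)Z$. Moreover
\begin{equation}\label{wy}
\|w_s\|_1+|y_s|\le2|F_s\triangle E_0|+2\int|F_t\triangle E_0|\,d\mu'(t)\,,
\end{equation}
so \eqref{R1} gives
\begin{equation}\label{below}
\mathcal R_s\ge-C\e^2\big(1+T_\kappa(s)^2\big)-C\delta_s^2-C\int\delta_t^2\,d\mu'(t)\,.
\end{equation}
In particular $\int\mathcal R_s\,d\mu'\ge-C\e^2-o(1)Z$. This proves \eqref{claim} along subsequences with $Z/\e^2\to+\infty$.

It remains to consider subsequences with $Z=O(\e^2)$. Then $\int\delta_s\,d\mu'=O(\e^2)$ and $\int\delta_s^2\,d\mu'=o(\e^2)$. Along a further subsequence, $\delta_s/\e\to0$ for a.e.\ $s\in(-1,1)$. For these $s$, \eqref{weak} holds with $F_s$ in place of $E_s$. By \eqref{dom} and \eqref{log} this convergence can be integrated with respect to $\mu'$. Subtracting the mean, we get
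\[
\frac1\e\int_\Omega f\Big(\chi_{F_s}-\int\chi_{F_t}\,d\mu'(t)\Big)dx\to\big(T(s)-\overline T\big)\int_Mf\qquad\text{for all }f\in C(\overline\Omega)\,.
\]
We use this with $f=1$, and with functions that have compact support in the coordinate neighborhood and do not depend on $r$ for small $|r|$. In view of \eqref{dom} and \eqref{wy}, the hypotheses of \eqref{R2} hold for a.e.\ $s$, with $\tau=T(s)-\overline T$. By \eqref{below} and \eqref{log} we can apply Fatou's lemma, and we obtain
\[
\liminf_{\e\to0+}\frac1{\e^2}\int\mathcal R_s\,d\mu'\ge Q_j\int(T-\overline T)^2d\mu_0=\frac{2k_W}{c_W}Q_j\,.
\]
This completes the proof of \eqref{claim}.

We now apply \eqref{first} to the sets $G_s$. By \eqref{Vprime} and the choice of $\Lambda$,
\[
P(G_s)\ge I(v_\e)+H(\overline V-v_\e)-\theta|\overline V-v_\e|-\frac Z4-C\mu(S^c)\,.
\]
We insert this in \eqref{mean} and \eqref{chain}. Of the term $Z$ in \eqref{chain}, one quarter is used here and one quarter in \eqref{claim}. By \eqref{bad} and \eqref{Z}, a third quarter absorbs $C\mu(S^c)$ up to an error $O(\e^3)$. The last quarter is at least $X/4$, and \eqref{key} follows.

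\step{7}{We conclude under hypothesis {\rm(Q)}.}

In \cite{DFL} the mass constraint is relaxed to an inequality, which fixes the sign of the multiplier. In a similar spirit, we choose the multiplier so that the volume error has a favorable sign. Fix $\theta\in(0,1)$. For $|h-H|\le2\theta$ let $x(h)$ be the value of $\overline V-v$ that corresponds to $\kappa=-\e c_Wh/2$. It is continuous in $h$ by Lemma \ref{l:profile}(i). If $x(H+2\theta)\le0$ we take $h=H+2\theta$. If not, and $x(H-2\theta)\ge0$, we take $h=H-2\theta$. In the remaining case we take a zero of $x$. Since $c_\kappa/\e=h+o(1)$, in all three cases
\[
\Big(H-\frac{c_\kappa}\e\Big)(\overline V-v)-\theta|\overline V-v|\ge0
\]
for small $\e$. By \eqref{identity}, \eqref{key} with $v_\e=v$, and \eqref{GQ},
\[
\mathcal F_\e(u)\ge\mathcal G_\e(\kappa)-\sigma_\kappa\Big(\frac{k_W}{c_W}B(E)+\theta\Big)\e^2\ge\mathcal M_\e(E)-\big(C\theta+o(1)\big)\omega_\e\,,
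\]
with $C$ independent of $\theta$. It suffices to let $\theta\to0+$.

\step{8}{We conclude under hypothesis {\rm(S)}.}

Choose $\kappa$ so that $c_\kappa=\e H$. Then $\kappa=-\e c_WH/2+O(\e^2)$. We first show that the mass constraint locates the layer:
\begin{equation}\label{shift}
\overline V-v=\e x_0+o(\e)+O(\sqrt{\e X})\,.
\end{equation}
By \eqref{coercive} and the definition of $D$, truncating $u$ at the levels $a$ and $b$ changes its integral by $O(\sqrt{\e X})$. Therefore
\[
m=b|\Omega|-\int_a^bV\,ds+O(\sqrt{\e X})\,.
\]
Since $p\ge C^{-1}d_\kappa$, we have $\int_a^be\,ds\le2|\Omega|\delta+C\e X/\delta$ for every $\delta>0$, and so $\int_a^be\,ds\le C\sqrt{\e X}$. By \eqref{weak}, the truncation of $(V-V(0))/\e$ at $\pm4P_0|T_\kappa|$ converges pointwise to $P_0T$. It is equi-integrable by \eqref{log}, and the remainder is at most $e/\e$ by \eqref{tail}. Hence
\[
\int_a^bV\,ds=(b-a)\overline V+\e P_0t_W+o(\e)+O(\sqrt{\e X})\,.
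\]
Recalling that $m=|\Omega|-2v$, we find
\[
2(\overline V-v)=(a+1)\overline V+(b-1)(|\Omega|-\overline V)-\e P_0t_W+o(\e)+O(\sqrt{\e X})\,.
\]
Since $\overline V\to v$, \eqref{shift} follows from \eqref{wellsS} and \eqref{x0}.

By \eqref{shift} and the Taylor expansion of $I$, for small $\e$,
\begin{align*}
I(\overline V)-I(v)-H(\overline V-v)&\ge\tfrac12I''(v)x_0^2\e^2-o(\e^2)-C\e\sqrt{\e X}-C\e X\\
&\ge\tfrac12I''(v)x_0^2\e^2-o(\e^2)-X/4\,.
\end{align*}
Now \eqref{identity}, \eqref{key} with $v_\e=\overline V$, and \eqref{GS} give $\mathcal F_\e(u)\ge\mathcal M_\e(E)-(c_W\theta+o(1))\e^2$. Since $\theta$ is arbitrary, the theorem is proved.
\end{proof}

\section{The Limsup Inequality}

\begin{theorem}\label{t:sup}
Assume either {\rm(Q)}, or {\rm(S)} with $v$ regular. For every isoperimetric region $E$ of volume $v$ there are functions $u_\e$ that satisfy \eqref{mass}, converge to $u_E$ in $L^1(\Omega)$, and are such that
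\[
\limsup_{\e\to0+}\frac{\mathcal F_\e(u_\e)-\mathcal M_\e(E)}{\omega_\e}\le0\,.
\]
\end{theorem}

\begin{proof}
The level sets of $u_\e$ will be parallel to an isoperimetric region $G_\e$. Under (Q) we take $G_\e:=E$. Under (S) we use Lemma \ref{l:regular} to choose $G_\e\to E$ with $|G_\e|=v+\e x_0+o(\e)$. Let $\Sigma_\e$ be the interface of $G_\e$, $M_\e$ its regular part and $H_\e$ its mean curvature. We have
\begin{equation}\label{Heps}
H_\e=H+O(\e)\,.
\end{equation}
This is trivial under (Q). Under (S) it follows from \eqref{semiconcave} with $v'=|G_\e|\pm\e$ and from the Taylor expansion of $I$ at $v$.

On $\Omega$ let $d:=-\dist(\cdot,\Sigma_\e)$ in $G_\e$ and $d:=\dist(\cdot,\Sigma_\e)$ outside $G_\e$. Put
\[
P_\e(r):=P(\{d<r\})\,,\qquad V_\e(r):=|\{d<r\}|-|G_\e|\,.
\]
Since $|\nabla d|=1$ a.e., we have $V_\e(r)=\int_0^rP_\e(t)\,dt$, and $P_\e(r)=\mathcal H^{n-1}(\{d=r\})$ for a.e.\ $r$. In Steps 1--3, $\nu$ and $A$ refer to $M_\e$ unless we integrate over $M$, and $o(\cdot)$ refers to the joint limit $(\e,r)\to(0,0)$.

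\step{1}{If $x\in\Omega$, and $\e$ and $r:=|d(x)|>0$ are small, then every point $z\in\Sigma_\e$ nearest to $x$ is regular, and $|A(z)|\le C/r$.}

Suppose not. Then there is a sequence with $r\to0$ along which either $z$ is singular or $r|A(z)|\to+\infty$. We translate $z$ to the origin and dilate by $1/r$. By (P2) a subsequence converges to a minimizer of the relative perimeter in a set $\Pi$, which is either $\R^n$ or a half-space. The interface of the limit contains $0$ and does not meet the open ball $B_1(\bar x)$, where $\bar x\in\overline\Pi$ and $|\bar x|=1$.

If $0\in\partial\Pi$, we reflect the limit evenly across $\partial\Pi$ and obtain a minimizer in $\R^n$. Its interface still avoids $B_1(\bar x)$, because the reflection maps $B_1(\bar x)\setminus\Pi$ into $B_1(\bar x)$. In all cases a tangent cone at $0$, or its complement, lies in a half-space. It is therefore a half-space \cite[Theorem 15.5]{Giu}, and the interface is smooth near $0$. If $0\in\partial\Pi$, it is orthogonal to $\partial\Pi$ by symmetry. So $0$ is a regular point, and by (P2) the convergence is smooth near it. This is a contradiction.

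\step{2}{For a.e.\ small $r$,
\begin{equation}\label{HK}
P_\e(r)\le P(G_\e)\,e^{H_\e r}-\tfrac12B(E)r^2+o(r^2)\,.
\end{equation}}

Passing to complements, it is enough to consider $r>0$. Let $d(x)=r$ and let $z\in M_\e$ be a nearest point. For small $r$ the set $B_r(x)\cap\Omega$ is connected. As it does not meet $\Sigma_\e$, it lies outside $G_\e$. Let $\rho$ be the signed distance from $\partial\Omega$, negative in $\Omega$. There are two possibilities.

If $z\in\Omega$, then $x=z+r\nu(z)$, and the principal curvatures $k_i$ at $z$ satisfy $1+rk_i\ge0$. At such a point the Jacobian of the map $z\mapsto z+r\nu(z)$ is
\begin{equation}\label{J1}
\prod_{i=1}^{n-1}(1+rk_i)\le e^{H_\e r}\,.
\end{equation}

If $z\in\partial M_\e$, then $x-z$ is orthogonal to $\partial M_\e$ and $(x-z)\cdot N(z)\ge0$. So $x=z+r(\nu\cos\alpha+N\sin\alpha)$ with $0\le\alpha\le\pi$. We have
\[
0>\rho(x)=r\sin\alpha+\tfrac12r^2\,\II(\nu,\nu)\cos^2\alpha+O(r^3)\,.
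\]
Thus $\sin\alpha=O(r)$, and $\alpha$ cannot be close to $\pi$ because $B_r(x)\cap\Omega$ lies outside $G_\e$. Hence
\begin{equation}\label{angle}
0\le\alpha\le\tfrac12r\,\II(\nu,\nu)^-+Cr^2\,.
\end{equation}
The Jacobian of the map $(z,\alpha)\mapsto x$ is at most $r(1+r|A(z)|+Cr)^{n-2}$, which is at most $Cr$ by Step 1.

We estimate $P_\e(r)$ by the area formula for these two maps, and we split the integrals with the weights $\eta_j(z)$ and $1-\eta_j(z)$, where $\eta_j$ is as in \eqref{cutoff}. By \eqref{J1}, \eqref{angle}, and \eqref{trace} applied to $G_\e$, the part with weight $\eta_j$ is at most
\[
e^{H_\e r}\int_{M_\e}\eta_j+Cr^2\int_{M_\e}(\eta_j+|\nabla\eta_j|)\,,
\]
with $C$ independent of $j$.

On the support of $1-\eta_j$ the interfaces converge smoothly to $M$, by (P2). In the rest of this paragraph the error terms may depend on $j$. The product in \eqref{J1} equals $e^{H_\e r}-\frac12r^2|A|^2+O(r^3)$. The second map contributes at most
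\[
\tfrac12r^2\int_{\partial M_\e}(1-\eta_j)\,\II(\nu,\nu)^-+O(r^3)\,.
\]
From the domain of the first map we may remove the points $z$ with $z+r\nu(z)\notin\Omega$. Near $\partial M_\e$ we have $\nabla\rho\cdot\nu=O(|\rho|)$, so
\[
\rho(z+r\nu)=(1+O(r))\,\rho(z)+\tfrac12r^2\,\nabla^2\rho(z)[\nu,\nu]+O(r^3)\,.
\]
The removed set therefore contains a strip along $\partial M_\e$ of width $\frac12r^2\,\II(\nu,\nu)^+-O(r^3)$, wherever this number is positive. This lowers the bound by
\[
\tfrac12r^2\int_{\partial M_\e}(1-\eta_j)\,\II(\nu,\nu)^+-O(r^3)\,.
\]

Adding the contributions, we see that the upper limit of $r^{-2}(P_\e(r)-P(G_\e)e^{H_\e r})$ is at most
\[
-\frac12\int_M(1-\eta_j)|A|^2-\frac12\int_{\partial M}(1-\eta_j)\,\II(\nu,\nu)+C\int_M(\eta_j+|\nabla\eta_j|)\,.
\]
Letting $j\to\infty$ we obtain \eqref{HK}.

\step{3}{We have $V_\e(r)=P(G_\e)r+O(r^2)$ and, for a.e.\ small $r$,
\begin{equation}\label{deficit}
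P_\e(r)-P(G_\e)-H_\e V_\e(r)\le-\tfrac12B(E)r^2+o(r^2)\,.
\end{equation}}

By \eqref{HK}, $|V_\e(r)|\le C|r|$, so $\{d<r\}$ is close to $E$. Inequality \eqref{first} with $v'=|G_\e|$ gives $P_\e(r)\ge P(G_\e)+HV_\e(r)-o(|r|)$. Together with \eqref{HK} this shows that $P_\e(r)=P(G_\e)+O(r)$, hence $V_\e(r)=P(G_\e)r+O(r^2)$. Using the same two inequalities again, we get $P_\e(r)=P(G_\e)(1+H_\e r)+o(r)$. Therefore
\[
V_\e(r)=P(G_\e)\big(r+\tfrac12H_\e r^2\big)+o(r^2)\,,
\]
and \eqref{deficit} follows from \eqref{HK}. Since $V_\e$ is bounded, the estimate $V_\e(r)=P(G_\e)r+O(r^2)$ holds for all $r\in\R$.

\step{4}{We define $u_\e$ and adjust its mass by a shift.}

By Lemma \ref{l:profile}(i) there is $\kappa=-\e c_WH/2+o(\e)$ with $c_\kappa=\e H$. Let $U$ be the inverse of $T_\kappa$, extended by the constants $a_\kappa$ and $b_\kappa$ if the range of $T_\kappa$ is not all of $\R$. Then $U'=p_\kappa(U)$. For $\tau\in\R$ put $u^\tau:=U(d/\e-\tau)\in H^1(\Omega)$. Its level sets are
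\[
\{u^\tau<s\}=\{d<\e(\tau+T_\kappa(s))\}\qquad\text{for }a_\kappa<s<b_\kappa\,.
\]
By Step 3 and \eqref{log}, locally uniformly in $\tau$,
\begin{align*}
\int_\Omega u^\tau dx&=a_\kappa|G_\e|+b_\kappa(|\Omega|-|G_\e|)-\int_{a_\kappa}^{b_\kappa}V_\e\big(\e(\tau+T_\kappa)\big)\,ds\\
&=m+\e P_0t_W-\e P_0\int_{-1}^1(\tau+T)\,ds+o(\e)=m-2\e P_0(\tau+\overline T)+o(\e)\,.
\end{align*}
In the second equality we used \eqref{wellsS} and \eqref{x0} under (S), and \eqref{wellsQ} and $t_W=0$ under (Q). By continuity there are $\tau_\e\to-\overline T$ such that $u_\e:=u^{\tau_\e}$ satisfies \eqref{mass}. Since $G_\e\to E$ and $|V_\e(r)|\le C|r|$, we have $u_\e\to u_E$ in $L^1(\Omega)$.

\step{5}{We estimate the energy of $u_\e$.}

We have $\e|\nabla u_\e|=p_\kappa(u_\e)$ a.e.\ and $a_\kappa\le u_\e\le b_\kappa$, so $D=0$ in \eqref{identity}. Setting $r_s:=\e(\tau_\e+T_\kappa(s))$, that identity becomes
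\begin{align}
\frac{\mathcal F_\e(u_\e)-\mathcal G_\e(\kappa)}{\sigma_\kappa}={}&\int\big(P_\e(r_s)-P(G_\e)-H_\e V_\e(r_s)\big)\,d\mu_\kappa\nonumber\\
&+(H_\e-H)\int V_\e(r_s)\,d\mu_\kappa\label{final}\\
&+\big(I(|G_\e|)-I(v)-H(|G_\e|-v)\big)\,.\nonumber
\end{align}
By \eqref{log} and the choice of $\tau_\e$,
\[
\int r_s\,d\mu_\kappa=o(\e)\,,\qquad\int r_s^2\,d\mu_\kappa=\frac{2k_W}{c_W}\e^2+o(\e^2)\,.
\]
In the variable $r=r_s$ the measure $\mu_\kappa$ has density $2(\e\sigma_\kappa)^{-1}p_\kappa(U(r/\e-\tau_\e))^2$. By Lemma \ref{l:profile}(ii) and \eqref{log}, this is at most $C\e^{-1}e^{-|r|/(C\e)}$. Since $\int_\R P_\e\,dr=|\Omega|$, the levels with $|r_s|>\sqrt\e$ contribute $o(\e^2)$ to the first integral in \eqref{final}. Applying \eqref{deficit} to the other levels, we find that this integral is at most $-k_Wc_W^{-1}B(E)\e^2+o(\e^2)$.

The second term in \eqref{final} is $o(\e^2)$, by \eqref{Heps} and Step 3. The third term is zero under (Q) and equals $\frac12I''(v)x_0^2\e^2+o(\e^2)$ under (S). In view of \eqref{GS} and \eqref{GQ}, we conclude that $\mathcal F_\e(u_\e)\le\mathcal M_\e(E)+o(\omega_\e)$.
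\end{proof}

\end{document}
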